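\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=28mm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\stab}{\to^{s\mbox{-}\mathcal{L}}}

\begin{document}
\title{A Short Proof of the Quasi-Likelihood Limit Theorems for\\
Stochastic Regression Models with Nonsynchronous Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
For a stochastic regression model observed nonsynchronously, Ogihara and Yoshida established
consistency, asymptotic mixed normality and convergence of moments for the quasi-maximum
likelihood estimator and the Bayes type estimator. We give a short self-contained proof of these
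theorems under weaker assumptions. The inverse covariance matrix in the quasi-likelihood
anticipates the future of the covariates, and we handle it by one application of It\^o's formula
along the stopped covariate path.

\section{Introduction}

Let $(\Omega,\mathcal{F},(\mathcal{F}_t)_{t\in[0,T]},P)$ be a filtered probability space carrying a
two-dimensional standard Wiener process $W$, and let $Y=(Y^1,Y^2)$ follow the model
\[
Y_t=Y_0+\int_0^t\mu_s\,ds+\int_0^tb(X_s,\sigma_*)\,dW_s,\qquad t\in[0,T].
\]
Here $\mu$ is an unknown progressively measurable drift, $X$ is an $\mathbb{R}^{n_2}$-valued covariate
process, and $b$ is a known function with values in the $2\times2$ matrices. The parameter
$\sigma_*$ lies in a bounded open set $\Lambda\subset\mathbb{R}^{n_1}$. It is to be estimated from
high-frequency data in which each coordinate of $Y$ and $X$ has its own observation times.

For synchronous data, Gaussian quasi-likelihood estimation was studied by Genon-Catalot and Jacod
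\cite{GJ}. For nonsynchronous data, Malliavin and Mancino \cite{MM} and Hayashi and Yoshida \cite{HY}
constructed nonparametric estimators of the covariation. Ogihara and Yoshida \cite{OY} introduced a
quasi-log-likelihood $H_n$ for the model above and proved the limit theorems for the resulting
estimators. Ogihara \cite{O15} then showed that these estimators are efficient for diffusion processes.

The main term of $H_n$ is a quadratic form $Z^\star S_n^{-1}Z$ in the normalized increments of $Y$.
Every entry of $S_n^{-1}$ may depend on the whole path of $X$, so martingale methods do not apply
directly. The proof in \cite{OY} expands $S_n^{-1}$ in a Neumann series and freezes the covariates
at a time that depends on the power and on the entry. It controls the errors through three
successive approximations of $H_n$, a second-order expansion of $X$, and an inequality for triple
sums of Brownian increments. It then computes the bracket of the score explicitly, and applies
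Jacod's stable limit theorem \cite{J} and Yoshida's polynomial type large deviation inequality \cite{Y11}.

Yoshida \cite{Y21} has simplified the last of these steps. For the earlier ones we know of no other
proof. The efficiency result of \cite{O15} builds on \cite{OY}, and \cite{O18} treats noisy data with a
different, blockwise quasi-likelihood. On a growing time interval, Ogihara \cite{O22} takes nonrandom
coefficients, citing the complexity of the predictable approximation as a reason, and Ogihara and
Uehara \cite{OU} take constant ones.

In this paper we let the covariates in $S_n^{-1}$ evolve with time and apply It\^o's formula once.
The unwanted terms involve derivatives with respect to the covariate values that have not yet been
observed. These derivatives reach the past data only through chains of observation intervals that
cross the present time. Thus a single estimate bounds all of them (Lemma \ref{key}), and it leads
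directly to one of the two quantities that \cite{OY} assume to be small.

Three further observations shorten the rest. A smooth cutoff in the entries of $S_n$ replaces the
stopping of the covariance matrix. The information identity gives the limit of the bracket without
computation. Finally, a global quadratic bound for $H_n$ gives the moments of both estimators
without a large deviation inequality. Beyond elementary facts, the proof uses only It\^o's formula,
the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion \cite{RY}.

Several ingredients are not new. The Neumann series, its domination by a weighted series of
nonnegative matrices, the functionals of the observation times and the use of Sobolev's inequality
come from \cite{OY}; such a domination is also used in \cite{OU}. Writing an inverse covariance
matrix as a sum over walks is standard \cite{MJW}. Differentiation along a stopped path is the idea of
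Dupire's functional calculus \cite{D,CF}, of which we need only the classical finite-dimensional case.
Lemma \ref{clt} is a variant of the stable limit theorems in \cite{R,J,PT}, and the passage from $H_n$
to the estimators is in the spirit of \cite{IH,Y11,Y21}. We prove everything that we use from these sources.

Section 2 defines $H_n$ and estimates its covariance matrix. Section 3 gives the conditions on the
observation times and the limits of $H_n$ and of the score. Section 4 states the main theorems and
compares them with those of \cite{OY}. The remaining proofs are in Section 5. Labels quoted from
\cite{OY} refer to its arXiv version of 2012.

\section{The quasi-likelihood and its covariance matrix}

We write $\star$ for transposition, $\|A\|$ for the operator norm and $\mathcal{E}$ for a unit matrix.
For matrices or vectors, $A\preceq B$ means that $|A_{kl}|\le B_{kl}$ for all entries. This relation is
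preserved by sums and products, and it implies $\|A\|\le\|B\|$ and $|\tr A|\le\tr B$. We put
$\omega_\alpha(f)=\sup_{s\ne t}|f_t-f_s|/|t-s|^\alpha$ for functions on $[0,T]$, and
$\|f\|_{C^2}=\sum_{v\le2}\sup_\Lambda|\partial_\sigma^vf|$ for functions on $\Lambda$.
As in \cite{OY}, $\Lambda$ is assumed to admit Sobolev's inequality: for every $q>n_1$,
\[
\sup_\Lambda|f|\le C\big(\|f\|_{L^q(\Lambda)}+\|\partial_\sigma f\|_{L^q(\Lambda)}\big),\qquad f\in C^1(\Lambda).
\]
The symbol $\stab$ denotes $\mathcal{F}$-stable convergence in law. Our condition on the model is the following.

\begin{description}
\item[{[C1]}]
\begin{enumerate}
\item $b$ is continuous on $\mathbb{R}^{n_2}\times\bar\Lambda$. For $j\le2$ and $v\le3$, the derivatives
$\partial_x^j\partial_\sigma^vb$ are continuous on $\mathbb{R}^{n_2}\times\Lambda$ and bounded by $C(1+|x|)^C$.
\item $\det bb^\star\ge\epsilon$ for some constant $\epsilon>0$.
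\item $X_t=X_0+\int_0^t\tilde b^1_sds+\int_0^t\tilde b^2_sdW_s+\int_0^t\tilde b^3_sd\hat W_s$, where
the $\tilde b^i$ are progressively measurable and $\hat W$ is an $(\mathcal{F}_t)$-Wiener process
independent of $W$. The variables $|X_0|$, $\sup_t|\tilde b^i_t|$ and $\int_0^T|\mu_t|^2dt$ have moments of all orders.
\end{enumerate}
\end{description}
Let $b^1,b^2$ be the rows of $b$, and put $c(x)=bb^\star(x,\sigma_*)$.

For each $n$, each coordinate of $Y$ and $X$ is observed at finitely many random times, including
$0$ and $T$. These times give $n_2+2$ partitions of $[0,T)$ into half-open intervals. Let
$\mathcal{I}$ be the set of all these intervals and $r_n$ their maximal length. The $\sigma$-field $\Pi$
generated by the observation times for all $n$ is assumed independent of $\mathcal{F}_T$. We add $\Pi$
to the filtration at time $0$, which changes none of the decompositions above, and we write
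\[
\|\xi\|_q=E\big[|\xi|^q\,\big|\,\Pi\big]^{1/q}.
\]
By the conditional Markov inequality, $\|\xi_n\|_q\to^p0$ implies $\xi_n\to^p0$, and likewise for tightness.

The letter $C$ denotes a constant, and $R$ denotes a nonnegative $\mathcal{F}_T$-measurable variable with
moments of all orders; thus $\|R\|_q\le C$. Both may change from line to line and depend on fixed
exponents, but not on $n$, $\sigma$, $t$ or summation indices. By the Burkholder--Davis--Gundy inequality and
Kolmogorov's criterion, $\sup_t|X_t|+\omega_\alpha(X)\le R$ for each $\alpha<1/2$.

Let $K_k=[t_k,t_k')$, $1\le k\le N=N_n$, be the observation intervals of $Y^1$ followed by those of $Y^2$.
The type $i(k)\in\{1,2\}$ indicates the coordinate to which $K_k$ belongs. Put
\[
e_k=|K_k|^{-1/2}1_{K_k},\qquad e=(e_k)_k,\qquad
O=\int_0^Te(t)e(t)^\star dt=\mathcal{E}+\G,\qquad
\G=\begin{pmatrix}0&G\\G^\star&0\end{pmatrix}.
\]
The entries of $G$ are the inner products between two orthonormal systems of $L^2[0,T]$. Hence
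$\|\G\|\le1$.

Let $\tau_k^j$ be the last observation time of $X^j$ in $[0,t_k]$. The data stopped at time $t$ are
\[
Z_{k,t}=\int_0^te_k(s)\,dY^{i(k)}_s,\qquad
\bX_{k,t}=\big(X^j_{\tau_k^j\wedge t}\big)_{1\le j\le n_2},
\]
and we put $Z_t=(Z_{k,t})_k$, $Z=Z_T$ and $\bX_t=(\bX_{k,t})_k$. The quasi-log-likelihood of \cite{OY} is
\[
H_n(\sigma)=-\frac12Z^\star S_n(\sigma)^{-1}Z-\frac12\log\det S_n(\sigma),\qquad
S_n(\sigma)_{kl}=b^{i(k)}(\bX_{k,T},\sigma)\cdot b^{i(l)}(\bX_{l,T},\sigma)\,O_{kl}.
\]
It is well defined and continuous on $\bar\Lambda$, for the reason given in \cite{OY}. Indeed, $S_n$ is the Gram
matrix of the functions $e_k(\cdot)b^{i(k)}(\bX_{k,T},\sigma)$. In a nontrivial linear combination of
them, take the smallest $t_k$ that occurs. Just to the right of it at most two terms are nonzero, and if there are two,
they have different types and the same covariate. By [C1] 2 the combination does not vanish there.

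To make the nondegeneracy quantitative we modify $S_n$. Fix a smooth $\psi:\mathbb{R}\to[0,1]$ that
vanishes on $(-\infty,\epsilon/4]$ and equals $1$ on $[\epsilon/2,\infty)$. Put
\[
\varrho(x,y,\sigma)=\frac{b^1(x,\sigma)\cdot b^2(y,\sigma)}{|b^1(x,\sigma)||b^2(y,\sigma)|}\,
\psi\Big(\det\big(b^1(x,\sigma),b^2(y,\sigma)\big)^2\Big).
\]
The cutoff equals $1$ when $x=y$, so $\rho(x,\sigma)=\varrho(x,x,\sigma)$ is the local correlation.
In the plane, $|u|^2|v|^2=(u\cdot v)^2+\det(u,v)^2$. Hence
$1-\varrho^2\ge1\wedge\epsilon/(4|b^1(x,\sigma)|^2|b^2(y,\sigma)|^2)$, and also $|b^1|^2|b^2|^2\ge\epsilon$ at a common point.
It follows that $(1-|\varrho|)^{-1}$ has polynomial growth, uniformly in $\sigma$. So do $\varrho$,
$|b^i|^{\pm1}$, $\log|b^i|$ and their derivatives of the orders in [C1].

For $\bx=(x_k)_k\in(\mathbb{R}^{n_2})^N$ let $|\bx|_\infty=\max_k|x_k|$, and write $x\one=(x,\dots,x)$. Let
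$D={\rm diag}(|b^{i(k)}(x_k,\sigma)|)_k$. Let $L$ be the symmetric matrix with
$L_{kl}=\varrho(x_k,x_l,\sigma)\G_{kl}$ for $i(k)=1$, $i(l)=2$, and with zero diagonal blocks. We define
\[
S(\bx,\sigma)=D(\mathcal{E}+L)D.
\]
Since $L\preceq\max_{k,l}|\varrho(x_k,x_l,\sigma)|\,\G$, we have $\|L\|<1$ for every $\bx$. Therefore
\begin{equation}\label{series}
S^{-1}=\sum_{p\ge0}D^{-1}(-L)^pD^{-1},\qquad
\log\det S=\tr\mathcal{L},\quad\mbox{where }\ \mathcal{L}=2\log D-\sum_{p\ge1}\frac{(-L)^p}p.
\end{equation}

Let $\hat H_n$ be $H_n$ with $S(\bX_T,\sigma)$ in place of $S_n(\sigma)$. If $K_k$ and $K_l$ overlap, then
$|\tau_k^j-\tau_l^j|\le2r_n$. The argument of $\psi$ in $L_{kl}$ is then at least
$\epsilon-R_0r_n^{1/3}$, where $R_0$ is a fixed variable with moments of all orders. Hence
\begin{equation}\label{good}
H_n=\hat H_n\quad\mbox{on the event }\ \Omega_n=\{R_0r_n^{1/3}\le\epsilon/2\}.
\end{equation}

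All our matrices will be compared with one $\Pi$-measurable matrix. For an exponent $\lambda\ge3$, chosen later, put
\[
w_p=(1+p)^{-\lambda},\qquad M=\sum_{p\ge0}w_p\G^p.
\]
It is symmetric with nonnegative entries. Since $\sum_{p_1+p_2=p}w_{p_1}w_{p_2}\le Cw_p$, we have
\begin{equation}\label{M}
\|M\|\le C,\qquad O\preceq CM,\qquad M^2\preceq CM.
\end{equation}

\begin{lemma}\label{local}
Assume {\rm[C1]}. Let $A(\bx)$ be a partial derivative in $\sigma$, of order $0$ to $3$, of $S$, $S^{-1}$ or $\mathcal{L}$.
\begin{enumerate}
\item Let $\bh,\bh'\in(\mathbb{R}^{n_2})^N$ satisfy $|\bh|_\infty,|\bh'|_\infty\le1$, and let $\mathsf{P}$ be the
coordinate projection onto a set of indices containing $\{k;h_k\ne0\}$. With $m=C(1+|\bx|_\infty)^C$,
\[
A(\bx)\preceq mM,\qquad \partial_\bh A(\bx)\preceq mM\mathsf{P}M,\qquad
\partial_{\bh'}\partial_\bh A(\bx)\preceq mM\mathsf{P}M,
\]
where $\partial_\bh$ is the derivative in the direction $\bh$. Also $M\mathsf{P}M\preceq CM$.
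\item If $t\in K_k$ and $t\le s\le T$, then $|A(\bX_s)_{kl}-A(X_t\one)_{kl}|\le Rr_n^{1/3}M_{kl}$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
A walk of length $p$ is a sequence $\gamma=(k_0,\dots,k_p)$ whose weight
$\G_\gamma=\G_{k_0k_1}\cdots\G_{k_{p-1}k_p}$ is positive; for $p=0$ the weight is $1$.
By \eqref{series}, the $(k,l)$ entry of $S$, $S^{-1}$ or $\mathcal{L}$ has the form
$\sum_\gamma f_\gamma(\bx,\sigma)\G_\gamma$, summed over the walks from $k$ to $l$. Up to a bounded constant,
$f_\gamma$ is a product of $p$ factors $\varrho$ and at most two factors $|b^i|^{\pm1}$ or $\log|b^i|$.
It depends on $\bx$ only through $x_{k_0},\dots,x_{k_p}$.

Differentiate $f_\gamma$ at most three times in $\sigma$ and at most twice in the directions $\bh,\bh'$. This
gives at most $C(p+2)^5$ terms, each with at least $p-5$ undifferentiated factors $\varrho$. As
$|\varrho|\le1-1/m$, the result is bounded, after enlarging the constants in $m$, by
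\begin{equation}\label{walk}
m(p+2)^5(1-1/m)^{(p-5)\vee0}\le Cm^Cw_p^2.
\end{equation}
This justifies termwise differentiation and gives the bound for $A$.

A walk contributes to $\partial_\bh A$ or $\partial_{\bh'}\partial_\bh A$ only if it visits $\{k;h_k\ne0\}$.
Cut it at the first visit into walks of lengths $p_1$ and $p_2$. Since $w_p^2\le w_{p_1}w_{p_2}$, the sum is
dominated by $m\sum_{p_1,p_2}w_{p_1}w_{p_2}\G^{p_1}\mathsf{P}\G^{p_2}=mM\mathsf{P}M$. Together with \eqref{M}, this proves 1.

In 2, consecutive intervals of a walk overlap. So along a walk of length $p$ from $k$, all the times
$\tau^j_{k_0}\wedge s,\dots,\tau^j_{k_p}\wedge s$ lie within $(p+2)r_n$ of $t$. By \eqref{walk} and the mean
value theorem, the two coefficients of the walk differ by at most
$Rw_p^2((p+2)r_n)^{1/3}\le Rr_n^{1/3}w_p$.
\end{proof}

\section{The observation times and the limit of $H_n$}

\subsection{Conditions on the observation times}

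Let $b_n\ge1$ be constants tending to infinity, which give the order of $N$. For $p\ge0$ and $i=1,2$, define
measures on $[0,T)$ by
\[
\nu_n^{p,i}=b_n^{-1}\sum_{k;\,i(k)=i}(\G^{2p})_{kk}\,\delta_{t_k}.
\]
Since $\|\G\|\le1$, we have $0\le\nu_n^{p,i}\le\nu_n^{0,i}$, and each total mass is at most $N/b_n$.

Call it a step to pass from an interval of $\mathcal{I}$ to one that intersects it. Let $\theta_{p,k}$ be the
union of the intervals that can be reached from $K_k$ in at most $2p$ steps. It is an interval of length at most
$(4p+1)r_n$. Put
\[
\kappa_n(t)=\sum_{p\ge0}w_p\,\#\{k;t\in\theta_{2p+3,k}\},\qquad
\Xi_n=\int_0^T\kappa_n(t)^2dt
=\sum_{p_1,p_2\ge0}\sum_{k,l}\frac{|\theta_{2p_1+3,k}\cap\theta_{2p_2+3,l}|}{(1+p_1)^\lambda(1+p_2)^\lambda}.
\]
The quantity $\Xi_n$ decreases in $\lambda$. From $\kappa_n\le CN$ and $\int_0^T\kappa_ndt\le CNr_n$ we get
\begin{equation}\label{crude}
\Xi_n\le CN^2r_n.
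\end{equation}
The following conditions are used for convergence in law.

\begin{description}
\item[{[C2]}] $r_n\to^p0$.
\item[{[C3]}] There are $\Pi$-measurable processes $a_0^1,a_0^2$ with integrable paths such that
$\nu_n^{0,i}([0,t))\to^p\int_0^ta_0^i(s)ds$ for $t\in(0,T]$ and $i=1,2$. Moreover, for at least one $i$ and
some $z_0\in(0,1)$, the sum $\sum_pz^{2p}\nu_n^{p,i}([0,t))$ converges in probability for all $z\in(0,z_0)$ and $t\in(0,T]$.
\item[{[C4]}] $\Xi_n/b_n\to^p0$ for some $\lambda$, and hence for all larger $\lambda$.
\end{description}
Under [C3], $N/b_n$ is tight. For convergence of moments we use the next condition, in which
\[
\Psi_n^{p,i}(f)=\int f\,d\nu_n^{p,i}-\int_0^Tf_t\,a_p^i(t)\,dt.
\]

\begin{description}
\item[{[M]}] There is $\delta\in(0,1/2)$ such that the following hold for every $q\ge2$.
\begin{enumerate}
\item $E[r_n^q]=O(b_n^{-\delta q})$.
\item There are $\Pi$-measurable processes $a_p^i$ with integrable paths and $\int_0^Ta_0^idt\in L^q$,
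and constants $\alpha\in(0,1/2)$, $\beta$, $C$, $n_0$, such that
\[
E\big[|\Psi_n^{p,i}(f)|^q\big]^{1/q}\le C(1+p)^\beta b_n^{-\delta}\big(\sup_t|f_t|+\omega_\alpha(f)\big)
\]
for $n\ge n_0$, all $p,i$ and all deterministic $\alpha$-H\"older functions $f$.
\item $E[(\Xi_n/b_n)^{q/2}]\to0$ for some $\lambda$.
\end{enumerate}
\end{description}
Taking $f=1$ shows that $\limsup_nE[(N/b_n)^q]<\infty$ for all $q$ under [M].

\begin{proposition}\label{times}
Assume {\rm[C2]} and {\rm[C3]}. Then there are $\Pi$-measurable processes $a_p^i$, with $0\le a_p^i\le a_0^i$
and $a_p^1=a_p^2$ for $p\ge1$, such that
\begin{equation}\label{nu}
\nu_n^{p,i}([0,t))\to^p\int_0^ta_p^i(s)\,ds\qquad(p\ge0,\ i=1,2,\ t\in(0,T]).
\end{equation}
Condition {\rm[M]} implies {\rm[C2]--[C4]}, and its processes $a_p^i$ agree a.e.\ with those in \eqref{nu}.
\end{proposition}

\subsection{The limits of $H_n$ and of the score}

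Let $B^i(x,\sigma)=|b^i(x,\sigma_*)|/|b^i(x,\sigma)|$ and $\rho_*=\rho(x,\sigma_*)$. Define functions of $(x,\sigma)$ by
\[
g_0^i=-\frac12(B^i)^2-\log|b^i|,\qquad
g_p^i=-\frac12(B^i)^2\rho^{2p}+\frac12B^1B^2\rho^{2p-1}\rho_*+\frac{\rho^{2p}}{4p}\quad(p\ge1).
\]
As in \eqref{walk},
\begin{equation}\label{g}
|\partial_x^j\partial_\sigma^vg_p^i(x,\sigma)|\le C(1+|x|)^Cw_p\qquad(j\le1,\ v\le3).
\end{equation}
We may therefore put
\[
h_t^\infty(\sigma)=\sum_{p\ge0}\sum_{i=1}^2g_p^i(X_t,\sigma)a_p^i(t),\qquad
H_\infty(\sigma)=\int_0^Th_t^\infty(\sigma)\,dt,\qquad
\Gamma=-\partial_\sigma^2H_\infty(\sigma_*).
\]
The function $H_\infty$ is of class $C^3$, and $\|H_\infty\|_{C^2}\le R\int_0^T(a_0^1+a_0^2)dt$. Let
\[
\varepsilon_n=\|b_n^{-1}\hat H_n-H_\infty\|_{C^2},\qquad \Delta_n=b_n^{-1/2}\partial_\sigma\hat H_n(\sigma_*).
\]
Let $\mathcal{N}$ be a standard normal vector in $\mathbb{R}^{n_1}$, defined on an extension of the probability
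space and independent of $\mathcal{F}$.

\begin{proposition}\label{lln}
Under {\rm[C1]--[C3]}, $\varepsilon_n\to^p0$. Under {\rm[C1]} and {\rm[M]}, $E[\varepsilon_n^q]=O(b_n^{-\delta q/3})$ for every $q>0$.
\end{proposition}

\begin{proposition}\label{score}
Under {\rm[C1]--[C4]}, $\Delta_n\stab\Gamma^{1/2}\mathcal{N}$. Under {\rm[C1]} and {\rm[M]},
$\limsup_nE[|\Delta_n|^q]<\infty$ for every $q>0$.
\end{proposition}

\section{Limit theorems for the two estimators}

The separation of the limit is measured by
\[
\chi=\inf_{\sigma\in\Lambda\setminus\{\sigma_*\}}\frac{H_\infty(\sigma_*)-H_\infty(\sigma)}{|\sigma-\sigma_*|^2}.
\]
\begin{description}
\item[{[H$'$]}] $\chi>0$ almost surely.
\item[{[H]}] For every $q>0$, $\sup_{r>0}r^qP[\chi\le1/r]<\infty$.
\end{description}
Under [H$'$] we have $\partial_\sigma H_\infty(\sigma_*)=0$ and $u^\star\Gamma u\ge2\chi|u|^2$. Condition [H] implies [H$'$]
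and gives $1/\chi$ moments of all orders.

The quasi-maximum likelihood estimator $\hat\sigma_n$ is any measurable maximizer of $H_n$ on $\bar\Lambda$.
Given a continuous prior density $\pi$ on $\Lambda$ with $0<\inf\pi\le\sup\pi<\infty$, the Bayes type estimator is
\[
\tilde\sigma_n=\int_\Lambda\sigma e^{H_n(\sigma)}\pi(\sigma)\,d\sigma\Big/\int_\Lambda e^{H_n(\sigma)}\pi(\sigma)\,d\sigma.
\]

\begin{theorem}\label{cons}
Under {\rm[C1]--[C3]} and {\rm[H$'$]}, $\hat\sigma_n\to^p\sigma_*$.
\end{theorem}

\begin{theorem}\label{main}
\begin{enumerate}
\item Under {\rm[C1]--[C4]} and {\rm[H$'$]}, $b_n^{1/2}(\hat\sigma_n-\sigma_*)\stab\Gamma^{-1/2}\mathcal{N}$.
\item Under {\rm[C1]}, {\rm[M]} and {\rm[H]},
\[
E\big[\xi f(b_n^{1/2}(\hat\sigma_n-\sigma_*))\big]\to E\big[\xi f(\Gamma^{-1/2}\mathcal{N})\big]
\]
for every bounded $\mathcal{F}$-measurable $\xi$ and every continuous $f$ of at most polynomial growth.
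\end{enumerate}
\end{theorem}

\begin{theorem}\label{bayes}
Both parts of Theorem \ref{main} hold with $\tilde\sigma_n$ in place of $\hat\sigma_n$.
\end{theorem}

\begin{remark}\rm
These statements contain Theorems 1--3 of \cite{OY}. The correspondence is as follows.
\begin{enumerate}
\item Their [A1] implies [C1]. We do not need their global Lipschitz condition on $b$, the moments of $Y_0$, the
H\"older continuity of $\mu$, or the It\^o decomposition of $\tilde b^2$ and $\tilde b^3$. We also use one derivative
fewer in each of $x$ and $\sigma$.
\item Their [A2] is [C2]. Their [A3] is [C3] with complex $z$ and a prescribed form of the limit. The second of the
two convergences in their [A4] is [C4], and the first is not needed.
\item Parts 1, 2 and 3 of [M] follow from their [A2-$q,\delta$], [A3$'$-$q,\delta$] and part 2 of [A4-$q,\delta'$].
They assume these for arbitrarily large $q$, which gives all $q\ge2$ by Jensen's inequality.
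\item In their notation $a_p^1=a_p$ and $a_p^2=c_p$. With $\mathcal{A}(\rho)=\sum_{p\ge1}a_p\rho^{2p}$, our definition reads
\[
h_t^\infty=-\sum_{i=1}^2\Big\{\frac{(B^i)^2}2\big(a_0^i+\mathcal{A}(\rho)\big)+a_0^i\log|b^i|\Big\}
+B^1B^2\mathcal{A}(\rho)\frac{\rho_*}\rho+\int_0^\rho\frac{\mathcal{A}(y)}y\,dy.
\]
This is the formula in Section 4 of \cite{OY}, so $\Gamma$, $\chi$, [H] and [H$'$] are the same as there. (The
display in their Section 3.2 has a sign misprint in the last term.)
\item The stable convergence of $\tilde\sigma_n$ is obtained here without their moment conditions.
\end{enumerate}
\end{remark}

\section{Proofs}

\subsection{Proof of Proposition \ref{times}}

Fix $t$, and let $i$ be the index in the second half of [C3]. Suppose that $\nu_n^{p',i}([0,t))$ converges in
probability for all $p'<p$. Then so does $\sum_{p'\ge p}z^{2(p'-p)}\nu_n^{p',i}([0,t))$, for each $z\in(0,z_0)$.
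This sum differs from $\nu_n^{p,i}([0,t))$ by at most $z^2(1-z^2)^{-1}N/b_n$. Letting $z\to0$, we see that
$\nu_n^{p,i}([0,t))$ is Cauchy in probability. By induction it converges for every $p$. The increments in $t$ of
the limit lie between $0$ and those of $\int_0^ta_0^ids$, so the limit has a density $a_p^i\in[0,a_0^i]$.

It remains to compare the two types. For $p\ge1$ put $u_{kl}=(\G^{2p-1})_{kl}\G_{kl}$. These numbers are
nonnegative and symmetric, and $\sum_lu_{kl}=(\G^{2p})_{kk}\le1$. They vanish unless $K_k$ and $K_l$ are
overlapping intervals of different types. Hence
\[
|\nu_n^{p,1}([0,t))-\nu_n^{p,2}([0,t))|
=b_n^{-1}\Big|\sum_{i(k)=1,\,i(l)=2}u_{kl}\big(1_{\{t_k<t\}}-1_{\{t_l<t\}}\big)\Big|
\le\nu_n^{0,1}([t-r_n,t+r_n]).
\]
The right-hand side tends to $0$ in probability by [C2] and [C3], because the limit of $\nu_n^{0,1}$ has no atoms. This proves \eqref{nu}.

Under [M], conditions [C2] and [C4] are clear. Bounding $1_{[0,t)}$ above and below by Lipschitz functions gives
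\eqref{nu} with the processes of [M]. Then [C3] follows from $\nu_n^{p,i}\le\nu_n^{0,i}$.
\qed

\subsection{Expansion of the quadratic form}

From now on [C1] is in force. Let $Q_t$ be the $N\times2$ matrix with $(Q_t)_{ki}=e_k(t)1_{\{i(k)=i\}}$. Then
\[
dZ_t=Q_t\,dY_t,\qquad \Sigma_t:=\langle Z\rangle_t=\int_0^t\dot\Sigma_s\,ds,\qquad\dot\Sigma_t=Q_tc(X_t)Q_t^\star.
\]
Suppose that an $\mathbb{R}^N$-valued process $v$ satisfies $v_t\preceq\bar v$ for all $t$, where $\bar v$ is a random
vector. Intervals of the same type are disjoint, so
$\int_0^T|Q_t^\star v_t|^2dt=\sum_k\int_0^Te_k^2v_k^2\,dt\le|\bar v|^2$. The Cauchy--Schwarz and
Burkholder--Davis--Gundy inequalities then give
\begin{equation}\label{basic}
\Big|\int_0^Tv_t^\star Q_th_t\,dt\Big|\le|\bar v|\,\|h\|_{L^2},\qquad
\Big\|\sup_t\Big|\int_0^tv_s^\star dZ_s\Big|\Big\|_q\le C\big\||\bar v|\big\|_{2q}.
\end{equation}
The first bound holds for any $h\in L^2=L^2([0,T];\mathbb{R}^2)$, and the second for $q\ge2$ and progressively measurable $v$.
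In particular, the variables $\bar z_k=1+\sup_t|Z_{k,t}|$ satisfy $\|\bar z_k\|_q\le C$, and so $\||\bar z|\|_q\le CN^{1/2}$.

Let $\mathsf{u}_j$ be the $j$th unit vector of $\mathbb{R}^{n_2}$ and $\bh_t^j=(1_{\{\tau_k^j>t\}}\mathsf{u}_j)_k$. Then
$d\bX_t=\sum_j\bh_t^j\,dX_t^j$. Put $\eta_t^j=d\langle Y,X^j\rangle_t/dt$, so that $|\eta^j_t|\le R$, and put $S_*=S(\bX_T,\sigma_*)$.
The next lemma is the core of the proof.

\begin{lemma}\label{key}
Let $A(\bx)$ be a partial derivative in $\sigma$, of order $0$ to $3$, of $S^{-1}(\bx,\sigma)$. Put
$A_t=A(\bX_t)$ and $A_t^j=\partial_{\bh_t^j}A(\bX_t)$. Then
\begin{equation}\label{expansion}
Z^\star A_TZ-\tr(A_TS_*)=2\int_0^TZ_t^\star A_t\,dZ_t+2\sum_j\int_0^TZ_t^\star A_t^jQ_t\eta_t^j\,dt+\mathcal{R},
\end{equation}
where $\|\mathcal{R}\|_q\le C\,\Xi_n^{1/2}$ for every $q\ge2$. Moreover,
\begin{equation}\label{size}
\|Z^\star A_TZ-\tr(A_TS_*)\|_q\le C(N+\Xi_n)^{1/2}.
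\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. It\^o's formula.} Define
\[
F(t,\bx,x,z)=z^\star A(\bx)z-\tr\big(A(\bx)V(t,\bx,x)\big),\qquad
V_{kl}=S(\bx,\sigma_*)_{kl}-c^{i(k)i(l)}(x)\int_t^Te_ke_l\,ds,
\]
and evaluate $F$ along $(t,\bX_t,X_t,Z_t)$. Note that
\begin{equation}\label{diag}
S(\bx,\sigma_*)_{kl}=c^{i(k)i(l)}(x)\,O_{kl}\qquad\mbox{whenever }x_k=x_l=x.
\end{equation}
Thus $F=0$ at $t=0$. At $t=T$, $F$ is the left-hand side of \eqref{expansion}.

In It\^o's formula, the term $\partial_tF\,dt=-\tr(A_t\dot\Sigma_t)dt$ cancels the second-order term in $z$. The
first-order term in $z$ and the cross terms between $z$ and $\bx$ are the two integrals in \eqref{expansion}.
Let $\mathcal{D}_j$ denote the derivative with respect to $(\bx,x)$ in the direction $(\bh_t^j,\mathsf{u}_j)$. What remains is
\[
\mathcal{R}=\sum_j\int_0^T\mathcal{D}_jF\,dX_t^j+\frac12\sum_{j,j'}\int_0^T\mathcal{D}_j\mathcal{D}_{j'}F\,d\langle X^j,X^{j'}\rangle_t.
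\]

{\it Step 2. Past and future.} Fix $t<T$. Let $\mathsf{P}^-$ and $\mathsf{P}^+$ be the coordinate projections onto
\[
\mathcal{K}^-=\{k;\min_j\tau_k^j\le t\},\qquad\mathcal{K}^+=\{k;t_k'>t\}.
\]
Every index lies in at least one of these sets. Let $\mathcal{D}$ be any of the operators $\mathcal{D}_j$,
$\mathcal{D}_j\mathcal{D}_{j'}$. At the point $(t,\bX_t,X_t,Z_t)$ we have
\begin{align}
Z_t&\preceq\mathsf{P}^-\bar z,&\mathcal{D}A&\preceq RM\mathsf{P}^+M,\label{pf1}\\
V&\preceq R(\mathsf{P}^-M+M\mathsf{P}^-),&\mathcal{D}V&\preceq R(\mathsf{P}^+M\mathsf{P}^-+\mathsf{P}^-M\mathsf{P}^+).\label{pf2}
\end{align}
Indeed, $k\notin\mathcal{K}^-$ implies $t_k>t$ and hence $Z_{k,t}=0$. The direction $\bh_t^j$ is supported in
$\mathcal{K}^+$, so Lemma \ref{local} gives the rest of \eqref{pf1}. For \eqref{pf2}, both $V$ and $\mathcal{D}V$ are dominated by $RM$,
and we only have to locate their zeros.
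\begin{itemize}
\item If $k,l\notin\mathcal{K}^-$, then $x_k=x_l=x$, and each $\mathcal{D}_j$ moves these three points together. Also
$\int_t^Te_ke_l\,ds=O_{kl}$. So $V_{kl}=\mathcal{D}V_{kl}=0$ by \eqref{diag}.
\item If $k,l\notin\mathcal{K}^+$, then $\int_t^Te_ke_l\,ds=0$, and $\mathcal{D}_j$ moves neither $x_k$ nor $x_l$. So $\mathcal{D}V_{kl}=0$.
\end{itemize}
In all other cases one of $k,l$ is in $\mathcal{K}^+$ and the other is in $\mathcal{K}^-$. This proves \eqref{pf2}.

Now put $\zeta_t=|\mathsf{P}^+M\mathsf{P}^-\bar z|^2$. By \eqref{pf1}, $|Z_t^\star(\mathcal{D}A)Z_t|\le R\zeta_t$. The other terms of
$\mathcal{D}F$ are of the forms $\tr((\mathcal{D}A)V)$, $\tr(A\,\mathcal{D}V)$ and $\tr(\mathcal{D}_jA\,\mathcal{D}_{j'}V)$. By \eqref{pf1},
\eqref{pf2} and $M^2\preceq CM$, each of them is bounded by
\[
R\tr(\mathsf{P}^+M\mathsf{P}^-M)=R\sum_{k\in\mathcal{K}^+,\,l\in\mathcal{K}^-}M_{kl}^2\le R\zeta_t,
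\]
where we used $\bar z_l\ge1$. Hence $|\mathcal{D}F|\le R\zeta_t$.

{\it Step 3. The size of $\zeta_t$.} Suppose that $k\in\mathcal{K}^+$, $l\in\mathcal{K}^-$ and $(\G^p)_{kl}>0$. Then the interval
$\theta_{2p+3,l}$ contains $K_k$, which has a point in $[t,T)$. It also contains each $\tau_l^j$, because $\tau_l^j$ is the
left end of an interval of $\mathcal{I}$ containing $t_l$. One of the $\tau_l^j$ is at most $t$. Therefore
$t\in\theta_{2p+3,l}$. Since $\|\G^p\|\le1$, it follows that
\[
\zeta_t\le\bigg\{\sum_pw_p\Big(\sum_{l;\,t\in\theta_{2p+3,l}}\bar z_l^2\Big)^{1/2}\bigg\}^2
\le C\sum_pw_p\sum_{l;\,t\in\theta_{2p+3,l}}\bar z_l^2.
\]
Thus $\|\zeta_t\|_{2q}\le C\kappa_n(t)$. The inequalities of Burkholder--Davis--Gundy, Cauchy--Schwarz and Minkowski give
\[
\|\mathcal{R}\|_q\le C\Big\|R\Big(\int_0^T\zeta_t^2dt\Big)^{1/2}\Big\|_q
\le C\Big(\int_0^T\|\zeta_t\|_{2q}^2\,dt\Big)^{1/2}\le C\,\Xi_n^{1/2}.
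\]

Finally, $A_tZ_t$ and $A_t^jZ_t$ are dominated by $RM\bar z$. By \eqref{basic}, the two integrals in \eqref{expansion}
have norm at most $CN^{1/2}$, which proves \eqref{size}.
\end{proof}

\subsection{Proof of Proposition \ref{lln}}

Put
\[
\bar H_n(\sigma)=-\frac12\tr\big(S^{-1}(\bX_T,\sigma)S_*\big)-\frac12\log\det S(\bX_T,\sigma).
\]
We pass from $\hat H_n$ to $H_\infty$ in three steps. We may take $q>n_1\vee2$. Under [M], we choose $\lambda$ so large
that [M] 3 holds and $\lambda>\beta+1$.

{\it Step 1.} Each derivative of $\hat H_n-\bar H_n$ of order at most $3$ is $-1/2$ times the left-hand side of
\eqref{expansion}. By \eqref{size} and Sobolev's inequality,
\[
\big\|\,b_n^{-1}\|\hat H_n-\bar H_n\|_{C^2}\big\|_q\le Cb_n^{-1}(N+\Xi_n)^{1/2}.
\]
By \eqref{crude}, this tends to $0$ in probability under [C2] and [C3]. Under [M] it is $O(b_n^{-1/2})$ in $L^q$.

{\it Step 2.} We have $\bar H_n(\sigma)=\sum_k\ell_k(\bX_T,\sigma)$, where
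\[
\ell_k(\bx,\sigma)=-\frac12\sum_lS^{-1}(\bx,\sigma)_{kl}\,S(\bx,\sigma_*)_{kl}-\frac12\mathcal{L}(\bx,\sigma)_{kk}.
\]
By Lemma \ref{local} and \eqref{M},
$\|\ell_k(\bX_T,\cdot)-\ell_k(X_{t_k}\one,\cdot)\|_{C^2}\le Rr_n^{1/3}$. The total error, divided by $b_n$, is at most
$Rr_n^{1/3}N/b_n$. It tends to $0$ in probability, and under [M] it is $O(b_n^{-\delta/3})$ in $L^q$.

At $\bx=x\one$ we have $L=\rho\G$, and the odd powers of $\G$ have zero diagonal. So \eqref{series} gives
\[
\ell_k(x\one,\sigma)=\sum_{p\ge0}g_p^{i(k)}(x,\sigma)(\G^{2p})_{kk}.
\]
Consequently,
\begin{equation}\label{rest}
b_n^{-1}\sum_k\ell_k(X_{t_k}\one,\sigma)-H_\infty(\sigma)=\sum_{p,i}\Psi_n^{p,i}\big(g_p^i(X_\cdot,\sigma)\big).
\end{equation}

{\it Step 3.} Let $f=\partial_\sigma^vg_p^i(X_\cdot,\sigma)$ with $v\le3$. By \eqref{g},
$\sup_t|f_t|+\omega_\alpha(f)\le Rw_p$ for each $\alpha<1/2$. Approximate $f$ by a step function on the grid
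$s_j=jT/J$, and put $\bar a_n=N/b_n+\int_0^T(a_0^1+a_0^2)dt$. Uniformly in $\sigma$,
\[
|\Psi_n^{p,i}(f)|\le Rw_p\Big(J^{-1/3}\bar a_n+\sum_{j=1}^J|\Psi_n^{p,i}(1_{[s_{j-1},s_j)})|\Big).
\]
The last sum is at most $\bar a_n$, which is tight, and for fixed $p$ and $J$ it tends to $0$ in probability by \eqref{nu}.
Sum over $p$, let $n\to\infty$, and then let $J\to\infty$. We conclude that the $C^2$-norm of \eqref{rest} tends to $0$ in probability.

Under [M], we apply [M] 2 conditionally on $X$, which is independent of $\Pi$. This gives
$E[|\Psi_n^{p,i}(f)|^q]^{1/q}\le C(1+p)^\beta w_pb_n^{-\delta}$. Summing over $p$ and using Sobolev's inequality, we see
that the $C^2$-norm of \eqref{rest} is $O(b_n^{-\delta})$ in $L^q$.
\qed

\subsection{Proof of Proposition \ref{score}}

We need two general lemmas. The first allows us to treat the covariate path as deterministic in terms that
are only required to vanish.

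\begin{lemma}\label{subst}
Let $\xi_n$ be random functions on a separable Banach space $\mathbb{B}$. Suppose that $\xi_n(y)\to^p0$ for each
$y\in\mathbb{B}$, and that on each ball the Lipschitz constants of the $\xi_n$ are tight. Then $\xi_n(\mathsf{Y})\to^p0$ for every
$\mathbb{B}$-valued random variable $\mathsf{Y}$.
\end{lemma}

\begin{proof}
With probability as close to $1$ as we wish, $\mathsf{Y}$ lies in a fixed compact set. Covering that set by finitely many
small balls shows that $\xi_n\to0$ uniformly on it, in probability.
\end{proof}

\begin{lemma}\label{clt}
Let $m^n$ be progressively measurable $\mathbb{R}^2$-valued processes such that
$\int_0^T|m_t^n|^2dt\to^p\mathsf{V}<\infty$ and $\int_0^tm_s^nds\to^p0$ for each $t$. Then, for every bounded $\mathcal{F}$-measurable $\xi$,
\[
E\Big[\xi\exp\Big({\rm i}\int_0^Tm_t^n\cdot dW_t\Big)\Big]\to E\big[\xi e^{-\mathsf{V}/2}\big].
\]
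\end{lemma}

\begin{proof}
Fix $r>0$. Let $\check m^n$ equal $m^n$ until $\int_0^t|m^n_s|^2ds$ reaches $r$, and $0$ afterwards. By the Cauchy--Schwarz
inequality, the functions $t\mapsto\int_0^tm^n_sds$ have tight $1/2$-H\"older norms. Hence they tend to $0$ uniformly in
probability, and so do the functions $\int_0^t\check m^n_sds$. The process
\[
U_t^n=\exp\Big({\rm i}\int_0^t\check m_s^n\cdot dW_s+\frac12\int_0^t|\check m_s^n|^2ds\Big)
=1+{\rm i}\int_0^tU_s^n\check m_s^n\cdot dW_s
\]
is a martingale bounded by $e^{r/2}$. For $s<t$ and a bounded variable $\xi_s$ measurable at time $s$, the It\^o isometry,
the martingale property and bounded convergence give
\[
E\big[(U_T^n-1)\xi_s(W_t-W_s)\big]={\rm i}E\Big[\xi_s\int_s^tU_v^n\check m_v^n\,dv\Big]
={\rm i}E\Big[\xi_sU_T^n\int_s^t\check m_v^n\,dv\Big]\to0.
\]
The coordinates of the variables $\xi_s(W_t-W_s)$ span a dense subspace of the closed subspace of $L^2(P)$ formed by the
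stochastic integrals with respect to $W$. The bounded sequence $U_T^n-1$ lies in that closed subspace, so it tends to $0$ weakly in
$L^2(P)$. Therefore
\[
E\big[\xi1_{\{\mathsf{V}<r\}}e^{-\mathsf{V}/2}U_T^n\big]\to E\big[\xi1_{\{\mathsf{V}<r\}}e^{-\mathsf{V}/2}\big].
\]
On $\{\mathsf{V}<r\}$ we have $e^{-\mathsf{V}/2}U_T^n-\exp({\rm i}\int_0^Tm^n\cdot dW)\to^p0$. It remains to let $r\to\infty$.
\end{proof}

\noindent
{\bf Proof of Proposition \ref{score}.}
Fix $u\in\mathbb{R}^{n_1}$, and let a prime denote the derivative in $\sigma$ in the direction $u$. Put
$A(\bx)=(S^{-1})'(\bx,\sigma_*)$. Since $S'=-S(S^{-1})'S$ and $(\log\det S)'=-\tr((S^{-1})'S)$, we have
$\bar H_n'=-\frac12\tr((S^{-1})'(S_*-S))$. This gives the two likelihood identities
\begin{equation}\label{info}
\bar H_n'(\sigma_*)=0,\qquad\bar H_n''(\sigma_*)=-\frac12\tr\big((A_TS_*)^2\big).
\end{equation}
By the first one, $u^\star\Delta_n=-\frac12b_n^{-1/2}(Z^\star A_TZ-\tr(A_TS_*))$. The moment bound under [M] now follows from
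\eqref{size}.

Assume [C1]--[C4], and take $\lambda$ as in [C4]. By Lemma \ref{key},
\begin{equation}\label{dec}
u^\star\Delta_n=\int_0^Tm_t^n\cdot dW_t
-b_n^{-1/2}\int_0^TZ_t^\star\Big(A_tQ_t\mu_t+\sum_jA_t^jQ_t\eta_t^j\Big)dt+o_p(1),
\end{equation}
where $m_t^n=-b_n^{-1/2}b(X_t,\sigma_*)^\star Q_t^\star A_tZ_t$.

For $\varphi\in\mathbb{B}_0=C([0,T];\mathbb{R}^{n_2})$, let $A_t(\varphi)$ and $A_t^j(\varphi)$ be $A_t$ and $A_t^j$ computed from the path
$\varphi$ instead of $X$. For fixed $\varphi$ they are $\Pi$-measurable. Let $B_t(\varphi)$ be any one of them. By Lemma
\ref{local}, on each ball of $\mathbb{B}_0$,
\begin{equation}\label{lip}
B_t(\varphi)\preceq CM,\qquad B_t(\varphi)-B_t(\tilde\varphi)\preceq C\|\varphi-\tilde\varphi\|_\infty M.
\end{equation}

{\it Step 1. The $dt$-integrals.} On $\mathbb{B}_0\times L^2$ define
\[
\xi_n(\varphi,h)=b_n^{-1/2}\int_0^TZ_t^\star B_t(\varphi)Q_th_t\,dt.
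\]
By \eqref{lip} and \eqref{basic}, its Lipschitz constant on a ball is at most $Cb_n^{-1/2}|\bar z|$, which is tight.
For fixed $(\varphi,h)$, integration by parts gives $\xi_n=b_n^{-1/2}\int_0^Tv_s^\star dZ_s$ with
\[
v_s=\int_s^TB_t(\varphi)Q_th_t\,dt\preceq CM\bar h,\qquad\bar h_k=\int_0^Te_k(t)|h_t|\,dt.
\]
The process $v$ is $\Pi$-measurable, and $|\bar h|^2\le2\|h\|_{L^2}^2$. So $\|\xi_n(\varphi,h)\|_2\le Cb_n^{-1/2}$ by \eqref{basic}.
Lemma \ref{subst} now shows that $\xi_n(X,h)\to^p0$ for every random $h\in L^2$.

Taking $h=\mu$ and $h=\eta^j$ removes the $dt$-integral from \eqref{dec}. Taking for $h$ the columns of
$1_{[0,t]}b(X_\cdot,\sigma_*)$ gives $\int_0^tm_s^nds\to^p0$.

{\it Step 2. The bracket.} Put $\Theta_t(\varphi)=A_t(\varphi)Q_tc(\varphi_t)Q_t^\star A_t(\varphi)$, so that
$|m_t^n|^2=b_n^{-1}Z_t^\star\Theta_t(X)Z_t$. On a ball, \eqref{lip} shows that $\Theta_t(\varphi)$ and its difference
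quotients in $\varphi$ are dominated by $CMe(t)e(t)^\star M$. The integral of this matrix over $[0,T]$ is $CMOM\preceq CM$.
Define
\[
\xi_n(\varphi)=b_n^{-1}\int_0^T\tr\big(\Theta_t(\varphi)(Z_tZ_t^\star-\Sigma_t)\big)\,dt.
\]
Since $\Sigma_t\preceq RM$, its Lipschitz constant on a ball is at most $Cb_n^{-1}(|\bar z|^2+RN)$, which is tight.
For fixed $\varphi$, we use $d(ZZ^\star-\Sigma)=Z\,dZ^\star+dZ\,Z^\star$ and integrate by parts to get
\[
\xi_n(\varphi)=2b_n^{-1}\int_0^TZ_s^\star\Big(\int_s^T\Theta_t(\varphi)\,dt\Big)dZ_s.
\]
So $\|\xi_n(\varphi)\|_2\le Cb_n^{-1}N^{1/2}$ by \eqref{basic}. Lemma \ref{subst} gives $\xi_n(X)\to^p0$, that is,
\[
\int_0^T|m_t^n|^2dt=b_n^{-1}\int_0^T\tr(A_t\dot\Sigma_tA_t\Sigma_t)\,dt+o_p(1).
\]

The matrix $\dot\Sigma_t$ is supported on the rows and columns $k$ with $t\in K_k$. On these rows and columns,
$A_t-A_T$ is dominated by $Rr_n^{1/3}M$, by part 2 of Lemma \ref{local}. Replacing $A_t$ by $A_T$ therefore changes the
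integral by at most $Rr_n^{1/3}\tr(MOM^2)\le Rr_n^{1/3}N$. The new integral equals $\frac12\tr((A_T\Sigma_T)^2)$.

Next, $(\Sigma_T)_{kl}$ is within $Rr_n^{1/3}O_{kl}$ of $c^{i(k)i(l)}(X_{t_k})O_{kl}$. By \eqref{diag} and Lemma \ref{local},
it follows that $\Sigma_T-S_*\preceq Rr_n^{1/3}M$. Hence, by \eqref{info},
\[
\int_0^T|m_t^n|^2dt=\frac1{2b_n}\tr\big((A_TS_*)^2\big)+o_p(1)=-b_n^{-1}\bar H_n''(\sigma_*)+o_p(1)\to^pu^\star\Gamma u.
\]
The last convergence was shown in Steps 2 and 3 of the proof of Proposition \ref{lln}.

Lemma \ref{clt} now yields $E[\xi e^{{\rm i}u^\star\Delta_n}]\to E[\xi e^{-u^\star\Gamma u/2}]$ for all $u$ and all bounded $\xi$. This is
the asserted stable convergence.
\qed

\subsection{Proof of Theorems \ref{cons}--\ref{bayes}}

By \eqref{good} and [C2], $P[\Omega_n]\to1$. On $\Omega_n$ we have
\[
b_n^{-1}\big(H_n(\sigma)-H_n(\sigma_*)\big)\le2\varepsilon_n-\chi|\sigma-\sigma_*|^2
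\]
for $\sigma\in\Lambda$, and by continuity for $\sigma\in\bar\Lambda$. So $\chi|\hat\sigma_n-\sigma_*|^2\le2\varepsilon_n$ on $\Omega_n$, and
Theorem \ref{cons} follows from Proposition \ref{lln}.

{\it Step 1. A global quadratic bound.} There is a constant $C_0$ such that, for all $f\in C^2(\Lambda)$ and $\sigma\in\Lambda$,
\begin{equation}\label{taylor}
|f(\sigma)-f(\sigma_*)-(\sigma-\sigma_*)^\star\partial_\sigma f(\sigma_*)|\le C_0\|f\|_{C^2}|\sigma-\sigma_*|^2.
\end{equation}
This is Taylor's formula on a ball around $\sigma_*$ contained in $\Lambda$, and it is trivial outside that ball.
For $u\in\mathcal{U}_n=b_n^{1/2}(\Lambda-\sigma_*)$ put
\[
\mathcal{H}_n(u)=H_n(\sigma_*+b_n^{-1/2}u)-H_n(\sigma_*),\qquad
\mathcal{Y}_n(u)=b_n\big\{H_\infty(\sigma_*+b_n^{-1/2}u)-H_\infty(\sigma_*)\big\}.
\]
Recall that $\partial_\sigma H_\infty(\sigma_*)=0$. Applying \eqref{taylor} to $b_n^{-1}\hat H_n-H_\infty$ and to $H_\infty$, we obtain on $\Omega_n$
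\[
|\mathcal{H}_n(u)-u^\star\Delta_n-\mathcal{Y}_n(u)|\le C_0\varepsilon_n|u|^2,\qquad
\chi|u|^2\le-\mathcal{Y}_n(u)\le\bar\chi|u|^2,
\]
where $\bar\chi=C_0\|H_\infty\|_{C^2}$. Let $\Omega_n'=\Omega_n\cap\{C_0\varepsilon_n\le\chi/2\}$. Then $P[\Omega_n']\to1$, and
\begin{equation}\label{quad}
-|\Delta_n||u|-2\bar\chi|u|^2\le\mathcal{H}_n(u)\le|\Delta_n||u|-\frac\chi2|u|^2\qquad(u\in\bar{\mathcal{U}}_n)\quad\mbox{on }\Omega_n'.
\end{equation}
Since $\mathcal{Y}_n(u)\to-u^\star\Gamma u/2$ locally uniformly, we also have, for every $r>0$,
\begin{equation}\label{laq}
\sup_{|u|\le r}\Big|\mathcal{H}_n(u)-u^\star\Delta_n+\frac12u^\star\Gamma u\Big|\to^p0.
\end{equation}

{\it Step 2. Stable convergence.} Put $\hat u_n=b_n^{1/2}(\hat\sigma_n-\sigma_*)$, $\tilde u_n=b_n^{1/2}(\tilde\sigma_n-\sigma_*)$ and
$v_n=\Gamma^{-1}\Delta_n$. By Proposition \ref{score}, $\Delta_n$ is tight and $v_n\stab\Gamma^{-1/2}\mathcal{N}$. So it suffices to show
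that $\hat u_n-v_n$ and $\tilde u_n-v_n$ tend to $0$ in probability.

As $\mathcal{H}_n(\hat u_n)\ge0$, \eqref{quad} gives
\begin{equation}\label{hat}
|\hat u_n|\le2|\Delta_n|/\chi\qquad\mbox{on }\Omega_n'.
\end{equation}
Thus $\hat u_n$ is tight. By \eqref{laq}, with probability tending to $1$,
\[
0\le\mathcal{H}_n(\hat u_n)-\mathcal{H}_n(v_n)=-\frac12(\hat u_n-v_n)^\star\Gamma(\hat u_n-v_n)+o_p(1).
\]
Hence $\hat u_n-v_n\to^p0$.

The vectors $\tilde u_n$ and $v_n$ are the means of the probability densities proportional to
\[
\mathcal{Z}_n(u)=e^{\mathcal{H}_n(u)}\pi(\sigma_*+b_n^{-1/2}u)1_{\mathcal{U}_n}(u)\qquad\mbox{and}\qquad
\mathcal{Z}_n^0(u)=\pi(\sigma_*)e^{u^\star\Delta_n-u^\star\Gamma u/2}.
\]
On $\Omega_n'$ both functions are at most $Ce^{|\Delta_n||u|-\chi|u|^2/2}$. By \eqref{laq}, their difference tends to $0$ locally
uniformly in probability. Therefore $\int(1+|u|)|\mathcal{Z}_n-\mathcal{Z}_n^0|\,du\to^p0$. Since
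$\int\mathcal{Z}_n^0\,du\ge\pi(\sigma_*)\int e^{-u^\star\Gamma u/2}du>0$ and $v_n$ is tight, we get $\tilde u_n-v_n\to^p0$.
This proves the first parts of Theorems \ref{main} and \ref{bayes}.

{\it Step 3. Moments.} Assume [M] and [H]. Then $1/\chi$ and $\bar\chi$ have moments of all orders. By Markov's inequality,
[M] 1 and Proposition \ref{lln}, $P[(\Omega_n')^c]=O(b_n^{-q})$ for every $q$. As $\Lambda$ is bounded,
$|\hat u_n|+|\tilde u_n|\le Cb_n^{1/2}$ everywhere. So the complement of $\Omega_n'$ is negligible in every moment.

On $\Omega_n'$ we have \eqref{hat} for $\hat u_n$. For $\tilde u_n$, take $n$ so large that $\mathcal{U}_n$ contains the unit ball. We use Jensen's
inequality, the lower bound in \eqref{quad} on the unit ball, and the upper bound on $\mathcal{U}_n$:
\[
e^{|\tilde u_n|}\le\frac{\int e^{|u|}\mathcal{Z}_n\,du}{\int\mathcal{Z}_n\,du}
\le Ce^{|\Delta_n|+2\bar\chi}\int e^{(2+|\Delta_n|)|u|-\chi|u|^2/2}e^{-|u|}du
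\le C\exp\Big(|\Delta_n|+2\bar\chi+\frac{(2+|\Delta_n|)^2}{2\chi}\Big).
\]
Thus on $\Omega_n'$ both $|\hat u_n|$ and $|\tilde u_n|$ are bounded by polynomials in $|\Delta_n|$, $1/\chi$ and $\bar\chi$. By Proposition
\ref{score}, $\limsup_nE[|\hat u_n|^q+|\tilde u_n|^q]<\infty$ for every $q$. Hence $f(\hat u_n)$ and $f(\tilde u_n)$ are uniformly
integrable for $f$ of polynomial growth. Together with Step 2, this proves the second parts of Theorems \ref{main} and \ref{bayes}.
\qed

\end{document}
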